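\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\QED}{\mbox{\rule[-.5pt]{4pt}{7.5pt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The isoperimetric problem for leaky loops: \\
a short proof using the support function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\small Exner showed that, among planar loops $\Gamma$ of
a given length, the circle is a strict local maximizer of the
ground-state energy of $-\Delta-\alpha\delta(x-\Gamma)$. We give a
short proof, valid in an explicit neighborhood of the circle and in
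fact for all convex loops. It uses one trial function, built from
the support function of $\Gamma$, and Cauchy's perimeter formula.
It needs neither the Birman-Schwinger principle nor mean-chord
inequalities. A separate reflection argument extends the strict
inequality to all piecewise $C^1$ loops.}
\end{quote}


\section{Introduction}

A quantum particle attracted to a curve is bound more strongly when
the curve is bent. A closed curve has to bend somewhere, and one
expects the binding to be weakest when the bending is spread
evenly. For the operator in $L^2(\R^2)$ written formally as
 \begin{equation} \label{formal}
 H_{\alpha,\Gamma}= -\Delta-\alpha\delta(x-\Gamma)\,,
 \qquad \alpha>0\,,
 \end{equation}
with $\Gamma$ a loop of length $L$, this is the theorem of Exner
\cite{Ex}: the lowest eigenvalue has a strict local maximum at the
circle. Our purpose is to give a simpler proof of it.

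Two approaches to the problem are available. The one in \cite{Ex}
passes to an integral operator by the generalized Birman-Schwinger
principle, identifies its principal eigenfunction for the circle,
and uses the convexity and monotonicity of the Green function to
arrive at an inequality for mean chords of $\Gamma$. Exner, Harrell
and Loss \cite{EHL} proved that inequality for all loops by Fourier
series, which made the theorem global; see \cite{Lu, ACF} for
earlier proofs of the chord inequality. The second approach, due to
Exner and Lotoreichik \cite{EL}, transplants the ground state of
the circle along the curves parallel to $\Gamma$, as in the method
of Payne and Weinberger \cite{PW}. It takes as an input the length
bounds for parallel curves of a general Jordan curve
\cite{SN, Ha}, which have to hold beyond the cut locus. It also
covers more general potentials, but the inequality obtained in
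\cite{EL} is not strict. Transplantation has likewise been used for
the Robin Laplacian inside and outside a convex set
\cite{BFNT, KL}.

Our proof is closest to these last papers, and the idea of the
trial function is theirs. We observe that loops near the circle are
convex, so that their signed distance function is a maximum of
affine functions given by the support function. This standard
formula does all the geometric work. It bounds the lengths of inner
and outer parallel curves in one line, without reference to the cut
locus, and it gives strictness because a maximum exceeds a mean.
No resolvent formula, Green function estimate, chord inequality or
expansion around the circle is needed.

We state the result in Sec.~\ref{main}, reduce it to the
construction of a trial function in Sec.~\ref{var}, derive the
geometric estimate in Sec.~\ref{geom}, and complete the proof in
Sec.~\ref{proof}. The last section, which is not needed for the
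main theorem, removes the convexity assumption.


\section{Formulation and the main result} \label{main}

Fix $\alpha>0$ and $L=2\pi R>0$. By a \emph{loop} we mean a
continuous, piecewise $C^1$, $L$-periodic map $\Gamma:\R\to\R^2$
with $|\dot\Gamma|=1$; the same symbol denotes its image. This
includes the $C^1$, piecewise $C^2$ curves considered in \cite{Ex}.
We call a closed curve \emph{convex} if it lies on the boundary of
its convex hull, and we write $\CC$ for the circle $|x|=R$.

The operator (\ref{formal}) is defined by the quadratic form
 $$
 \EE_\Gamma[u]:= \int_{\R^2} |\nabla u|^2\,\D x
 -\alpha \int_0^L |u(\Gamma(s))|^2\,\D s\,,
 \qquad u\in W^{1,2}(\R^2)\,.
 $$
We use the standard facts behind this definition \cite{BEKS}: the
form is closed and bounded below, $C_0^\infty(\R^2)$ is a core for
it, and the essential spectrum is $[0,\infty)$. In two dimensions a
test function equal to one on $\Gamma$ can have an arbitrarily
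small Dirichlet integral, hence
 \begin{equation} \label{rayleigh}
 \epsilon_1(\Gamma):= \inf\sigma(H_{\alpha,\Gamma})
 = \inf_{u\ne 0} \frac{\EE_\Gamma[u]}{\|u\|^2}
 \end{equation}
is a negative eigenvalue. Here $\|\cdot\|$ is the norm of
$L^2(\R^2)$, and all functions may be taken real.

In \cite{Ex} a loop is regarded as close to the circle if its
curvature $\gamma$ is uniformly close to $1/R$. The following
statement therefore contains the main theorem of that paper, with a
neighborhood which is explicit and independent of $\alpha$.

 \begin{theorem} \label{mainthm}
 For any $\alpha>0$ and $L>0$ the circle is a strict local
 maximizer of $\epsilon_1$. More precisely,
 $\epsilon_1(\Gamma)<\epsilon_1(\CC)$ holds for every convex loop
 which is not a circle, and every $C^1$, piecewise $C^2$ loop with
 $\|\gamma-1/R\|_\infty<1/R$ is convex.
 \end{theorem}

\noindent Theorem~\ref{global} below shows that the conclusion does
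not depend on which notion of closeness is adopted.


\section{Variational reformulation} \label{var}

Write $\epsilon_1(\CC)=-\kappa^2$. If $\psi$ minimizes
(\ref{rayleigh}) for the circle, so does $|\psi|$, and averaging
$|\psi|$ over rotations gives a nonzero radial ground state
$f(|x|)$. It is smooth off $\CC$, where $f''+f'/r=\kappa^2 f$. At
$r=R$ the function $f$ is continuous, because the ground state lies
in $W^{1,2}$, and $f'$ has one-sided limits, because the
differential equation is regular there. Thus $f$ is locally
Lipschitz on $[0,\infty)$.

Put $e:=f'^2+\kappa^2f^2$. Equality in (\ref{rayleigh}) reads
$2\pi\int_0^\infty e(r)\,r\,\D r=\alpha L f(R)^2$, so $f(R)\ne0$
and we may normalize $f$ by $f(R)=1$. Then
 \begin{equation} \label{profile}
 2\pi\int_0^\infty e(r)\,r\,\D r=\alpha L
 \qquad\text{and}\qquad e>0 \ \text{ in } (0,R)\,;
 \end{equation}
indeed, a common zero of $f$ and $f'$ in $(0,R)$ would force $f$ to
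vanish in $(0,R]$. This is all we need to know about the circle.

By (\ref{rayleigh}), the inequality $\epsilon_1(\Gamma)<-\kappa^2$
follows once we find a continuous $u\in W^{1,2}(\R^2)$ such that
 $$
 u=1 \ \text{ on } \Gamma \qquad\text{and}\qquad
 \int_{\R^2}\big(|\nabla u|^2+\kappa^2u^2\big)\,\D x<\alpha L\,.
 $$
We will take $u=f\circ\rho$, with $\rho$ a substitute for $|x|$
adapted to $\Gamma$.


\section{A level-set inequality} \label{geom}

Let $n_\theta:=(\cos\theta,\sin\theta)$. The support function of a
compact convex set $M$ is $h_M(\theta):=\max_{x\in M}x\cdot
n_\theta$. We use two textbook formulas, in which $\HH^1$ denotes
length. \emph{Cauchy's formula} \cite[Chap.~1]{San} says that
$\HH^1(\partial M)=\int_0^{2\pi}h_M\,\D\theta$ if $M$ has interior
points. The \emph{coarea formula} \cite[Sec.~3.4]{EG} says that
$\int_{\R^2}\phi(\rho)|\nabla\rho|\,\D x=
\int_\R\phi(r)\,\HH^1(\{\rho=r\})\,\D r$ for Lipschitz $\rho$ and
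Borel $\phi\ge0$.

Let $K$ be the convex hull of $\Gamma$ and $h:=h_K$. The sum
$h(\theta)+h(\theta+\pi)$ is the oscillation of the periodic
function $\Gamma\cdot n_\theta$, so it is at most
$\frac12\int_0^L|\dot\Gamma\cdot n_\theta|\,\D s$. Integration over
$\theta$ gives
 \begin{equation} \label{meanh}
 \int_0^{2\pi} h(\theta)\,\D\theta \le L=2\pi R\,.
 \end{equation}
Now define
 \begin{equation} \label{rho}
 \rho(x):= \max_\theta\, \big(R+x\cdot n_\theta-h(\theta)\big)\,.
 \end{equation}
This function is convex and $1$-Lipschitz, and it tends to infinity
with $|x|$, so it attains a minimum $r_0=\rho(x_0)$. For
$\Gamma=\CC$ it equals $|x|$.

 \begin{proposition} \label{level}
 (i) $\rho=R$ on $\partial K$, and $|\nabla\rho|=1$ almost
 everywhere. \\[1mm]
 (ii) $r_0\ge0$, and $r_0=0$ only if $K$ is a disc of radius $R$.
 \\[1mm]
 (iii) $\HH^1(\{\rho=r\})\le 2\pi r$ for every $r>r_0$.
 \end{proposition}
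{\sl Proof:} (i) A point $x\in\partial K$ satisfies $x\cdot
n_\theta\le h(\theta)$ for all $\theta$, with equality for a
supporting line through $x$. At any point where $\rho$ is
differentiable, its gradient is that of an affine function
attaining the maximum in (\ref{rho}), which is a unit vector.

(ii) By (\ref{meanh}), the continuous function $\theta\mapsto
R+x_0\cdot n_\theta-h(\theta)$ has a nonnegative mean. Its maximum
$r_0$ is therefore positive unless the function vanishes
identically. In that case $r_0=0$ and $h$ is the support function
of the disc with center $x_0$ and radius $R$.

(iii) Since $\rho$ is convex and $r>\min\rho$, the level set is the
boundary of the compact convex set $\{\rho\le r\}$, which has
interior points. By (\ref{rho}) the support function of this set is
at most $h+r-R$, and by (\ref{meanh}) the integral of $h+r-R$ is at
most $2\pi r$. Cauchy's formula gives the claim. \QED


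\section{Proof of Theorem~\ref{mainthm}} \label{proof}

Let $\Gamma$ be convex and put $u:=f\circ\rho$. This function is
locally Lipschitz. By Proposition~\ref{level}(i) it equals one on
$\Gamma$ and satisfies $|\nabla u|^2+\kappa^2u^2=e(\rho)$ almost
everywhere. The coarea formula, Proposition~\ref{level}(iii) and
(\ref{profile}) give
 $$
 \int_{\R^2}\big(|\nabla u|^2+\kappa^2u^2\big)\,\D x
 \le 2\pi\int_{r_0}^\infty e(r)\,r\,\D r
 = \alpha L-2\pi\int_0^{r_0} e(r)\,r\,\D r\,.
 $$
Hence $u\in W^{1,2}(\R^2)$ and
 \begin{equation} \label{final}
 \EE_\Gamma[u]+\kappa^2\|u\|^2 \le
 -2\pi\int_0^{r_0} e(r)\,r\,\D r\,.
 \end{equation}
If $r_0>0$, the right-hand side is negative by (\ref{profile}), and
so $\epsilon_1(\Gamma)<-\kappa^2=\epsilon_1(\CC)$. If $r_0=0$, then
$K$ is a disc of radius $R$. The loop passes through all the
extreme points of $K$ and has length $2\pi R$, so it is a circle.

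It remains to recall why $\|\gamma-1/R\|_\infty<1/R$ implies
convexity. The tangent angle $\beta$ is then strictly increasing.
Its increment over a period is a multiple of $2\pi$ smaller than
$4\pi$, hence equal to $2\pi$. The height of $\Gamma(s)$ above the
tangent line at $\Gamma(s_0)$ has derivative
$\sin(\beta(s)-\beta(s_0))$, so on $[s_0,s_0+L]$ it first increases
from zero and then decreases to zero. Thus every point of $\Gamma$
lies on a supporting line. \QED

 \begin{remark}
 {\rm The coarea formula also gives
 $\|u\|^2\le2\pi\int_0^\infty f(r)^2\,r\,\D r$, so (\ref{final})
 yields for convex loops the quantitative bound
 $$
 \epsilon_1(\CC)-\epsilon_1(\Gamma)\ge
 \frac{\int_0^{r_0}e(r)\,r\,\D r}{\int_0^\infty f(r)^2\,r\,\D r}\,.
 $$
 Inside $K$ the function $R-\rho$ is the distance to $\partial K$,
 so $r_0$ is the amount by which the inradius of $K$ falls short of
 $R$.}
 \end{remark}


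\section{Extensions and conclusions} \label{concl}

The global statement, conjectured in \cite{Ex} and first proved in
\cite{EHL}, can be deduced from the convex case, again without
using the resolvent.

 \begin{theorem} \label{global}
 The inequality $\epsilon_1(\Gamma)<\epsilon_1(\CC)$ holds for
 every loop which is not a circle.
 \end{theorem}

We reflect an arc of the curve in a supporting line. This is the
flip of Erd\H{o}s and Sz.-Nagy, see \cite{DGOT}; for reductions to
convex curves by lengthening chords see also \cite{Sal, FHW, ACF}.
The effect of a flip on $\epsilon_1$ will be controlled by
polarization, the two-point rearrangement studied in \cite{BS}.

To have compactness we work in the set $\XX$ of all $L$-periodic
$1$-Lipschitz maps $\Sigma:\R\to\R^2$, with uniform convergence.
Define $\epsilon_1(\Sigma)\in[-\infty,\infty)$ as the infimum of
the quotient in (\ref{rayleigh}) over compactly supported Lipschitz
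functions; for loops this is the same number as before. Being an
infimum of continuous functions, $\epsilon_1$ is upper
semicontinuous on $\XX$. The derivation of (\ref{final}) used only
$|\dot\Gamma|\le1$, so after cutting $u$ off at infinity we get
 \begin{equation} \label{convexX}
 \epsilon_1(\Sigma)\le\epsilon_1(\CC)
 \quad\text{for every convex } \Sigma\in\XX\,.
 \end{equation}
We also need the continuous functional
$J(\Sigma):=\int_0^L\!\int_0^L|\Sigma(s)-\Sigma(t)|\,\D s\,\D t$.
Both $J$ and $\epsilon_1$ are invariant under translations of the
plane and shifts of the parameter.

 \begin{proposition} \label{flip}
 If $\Sigma\in\XX$ is not convex, there is a $\Sigma'\in\XX$ with
 $J(\Sigma')>J(\Sigma)$ and
 $\epsilon_1(\Sigma')\ge\epsilon_1(\Sigma)$. If $\Sigma$ is a loop,
 then so is $\Sigma'$, and
 $\epsilon_1(\Sigma')>\epsilon_1(\Sigma)$.
 \end{proposition}
{\sl Proof:} We may assume that $\Sigma(0)$ is an interior point of
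the convex hull. Let $I_\theta$ be the set of $s\in[0,L]$ at which
$\Sigma(s)\cdot n_\theta$ is maximal. It is a compact subset of
$(0,L)$ disjoint from $I_{\theta+\pi}$. Any neighborhood of
$I_\theta$ contains $I_{\theta'}$ for $\theta'$ near $\theta$, so
the set $U$ of directions for which $\max I_\theta<\min
I_{\theta+\pi}$ is open. If every $I_\theta$ were an interval, $U$
and $U+\pi$ would partition the circle of directions into two
nonempty open sets, which is impossible. Hence for some $\theta$
there are $a<c<b$ with $a,b\in I_\theta$ and $c\notin I_\theta$.

Let $\tau$ be the reflection in the corresponding supporting line,
and let $\Pi$ be the open half-plane bounded by this line and
disjoint from $\Sigma$. Put $\Sigma':=\tau\circ\Sigma$ on $[a,b]$
and $\Sigma':=\Sigma$ on the rest of the period. Then
$\Sigma'\in\XX$, and it is a loop if $\Sigma$ is. No chord gets
shorter and the one between the parameters $0$ and $c$ gets longer,
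so $J(\Sigma')>J(\Sigma)$.

Nonnegative test functions suffice in (\ref{rayleigh}). Given a
compactly supported Lipschitz $v\ge0$, define another one by
 $$
 u:=\min(v,v\circ\tau) \ \text{ in } \Pi\,, \qquad
 u:=\max(v,v\circ\tau) \ \text{ in } \R^2\setminus\Pi\,.
 $$
On almost every pair $\{x,\tau x\}$ this only permutes the values
of $v$ and of $|\nabla v|$, while $u(\Sigma(s))\ge v(\Sigma'(s))$
for all $s$. Therefore
 \begin{equation} \label{polar}
 \|u\|=\|v\| \qquad\text{and}\qquad
 \EE_\Sigma[u]\le\EE_{\Sigma'}[v]\,,
 \end{equation}
which gives $\epsilon_1(\Sigma)\le\epsilon_1(\Sigma')$.

Now let $\Sigma$ be a loop. Then (\ref{polar}) extends by
approximation to all nonnegative $v\in W^{1,2}(\R^2)$, because
$v\mapsto u$ is continuous in $L^2$ and a closed semibounded form
is lower semicontinuous. Suppose that
$\epsilon_1(\Sigma)=\epsilon_1(\Sigma')=-k^2$, and put
$A:=-\Delta+k^2$. We use the strong minimum principle
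\cite[Thm.~8.18]{GT}: in a connected open set, a nonnegative $w\in
W^{1,2}$ with $Aw\ge0$ in the weak sense is either zero or locally
bounded below by positive constants.

Take for $v$ a nonnegative ground state for $\Sigma'$. Then
$Av=\alpha v\,\delta(\cdot-\Sigma')\ge0$, so $v$ is locally bounded
below by positive constants. Since $\Sigma'(c)\in\Pi$ and
$\Sigma'(0)\in\tau\Pi$, the measure $Av$ is nonzero in both open
half-planes. By (\ref{polar}), $u$ is a ground state for $\Sigma$,
so $Au=0$ in $\Pi$. Consequently $A$ maps each of the nonnegative
functions $v-u$ and $v\circ\tau-u$ on $\Pi$ to a nonzero positive
measure. Both functions are thus positive almost everywhere in
$\Pi$, which contradicts $u=\min(v,v\circ\tau)$. \QED
\vspace{.5em}

\noindent {\sl Proof of Theorem~\ref{global}:} For any loop
$\Gamma$, the set of $\Sigma\in\XX$ with $\Sigma(0)=0$ and
$\epsilon_1(\Sigma)\ge\epsilon_1(\Gamma)$ is nonempty. It is
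compact by upper semicontinuity and the Arzel\`a-Ascoli theorem. A
maximizer of $J$ on this set is convex by Proposition~\ref{flip},
so (\ref{convexX}) shows that
$\epsilon_1(\Gamma)\le\epsilon_1(\CC)$ for all loops. If $\Gamma$
is not convex, we apply this to the loop $\Gamma'$ of
Proposition~\ref{flip} and obtain
$\epsilon_1(\Gamma)<\epsilon_1(\Gamma')\le\epsilon_1(\CC)$. Convex
loops are covered by Theorem~\ref{mainthm}. \QED \vspace{.5em}

The method bypasses the mean-chord inequalities and gives no new
proof of them. They remain the natural tool for related questions,
such as the electrostatic problem for loops in $\R^3$ solved in
\cite{EHL}.


\end{document}
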